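\documentclass[aps,prd,notitlepage,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Skew}{Skew}

\begin{document}

\title{Fast-forwarding the exponential of non-normal Toeplitz matrices, with applications to partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We block encode the exponential $e^{tA}$ of a Toeplitz matrix of order $2^n$ and bandwidth $m$. The gate count is linear in $m$ and polynomial in $n$ and in the logarithms of the time, the norm and the inverse error. The matrix may be non-normal, may have block entries and may carry low-rank boundary corrections. If $A$ is dissipative, the subnormalization is exactly one. Otherwise it can be brought down to $2\norm{e^{tA}}$, at a cost governed by the actual growth $\max_{s\le t}\norm{e^{sA}}$. The construction combines (i) a block encoding of Toeplitz inverses whose cost is polylogarithmic in the condition number and (ii) an exact factorization of the $p$-th power of any power-bounded matrix into logarithmically many terms, each obtained from one resolvent. We prove that the dependence on $m$ is optimal up to logarithmic factors, and that a subpolynomial dependence on the growth would give a subexponential quantum algorithm for 3-SAT. As a consequence, every stable constant-coefficient finite-difference scheme on an interval has a propagator circuit of polylogarithmic size, and so does space-fractional diffusion.
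\end{abstract}

\maketitle

\section{Introduction}

Finite differences turn a linear Partial Differential Equation (PDE) with constant coefficients on an interval into a system $\partial_t\boldsymbol u=A\boldsymbol u$ on $N=2^n$ grid points. The matrix $A$ is banded and Toeplitz, except for a few rows that carry the boundary conditions, and its norm grows as a power of $N$. A quantum computer stores $\boldsymbol u$ in about $n$ qubits. However, an algorithm for $e^{tA}$ whose cost is a power of $t\norm A$ still needs a number of gates exponential in $n$.

General-purpose solvers have such a cost. For dissipative $A$, Linear Combination of Hamiltonian Simulation (LCHS) \cite{LCHS} uses $\bigoh(t\norm A\log(1/\epsilon))$ queries in its optimal form \cite{LowSomma}. History-state solvers \cite{Berry,Krovi} also allow transient growth, and are again linear in $t\norm A$. This scaling persists in recent sparse-matrix algorithms \cite{RootSparsity}, and it cannot be avoided for black-box matrices \cite{BACS}. Recent circuits for PDEs with physical boundary conditions \cite{ChenLCHS,LiangLiu} likewise have size polynomial in $N$.

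An exponentially smaller cost, known as exponential \emph{fast-forwarding} \cite{AtiaAharonov,GuSomma}, is possible when the generator can be diagonalised efficiently \cite{ALWZ}. This covers circulant matrices and special cases such as the three-point Laplacian, but not a general banded Toeplitz matrix, which need not have an eigenbasis. Tong \emph{et al.} \cite{Tong} use directly implemented inverses and a contour integral to remove the norm from the cost of $e^{-tH}$ for positive $H$. That method relies on the decay of the exponential along the contour, which oscillatory dynamics does not provide.

The closest work is that of Guti\'errez \emph{et al.} \cite{Source}. They split a banded Toeplitz matrix with coefficients $\alpha_k$ into a circulant and a skew-circulant part, diagonalise each with the Quantum Fourier Transform (QFT), and apply the Lie--Trotter formula. When both parts are dissipative, their bound calls for $\bigoh(t^2\norm\alpha_1^2/\epsilon)$ steps. They remove the norm for the heat equation by a frequency cutoff. For non-contractive coefficients their bound contains a factor exponential in $t\norm\alpha_1$, and they leave a tight statement open.

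Here we reduce the cost to
\begin{equation}\label{eq:headline}
m\cdot\poly\big(n,\ \log(2+t\norm\alpha_1),\ \log(1/\epsilon)\big)
\end{equation}
gates, with subnormalization one, for every dissipative Toeplitz matrix of bandwidth $m$. For non-contractive coefficients, if $\norm{e^{sA}}\le K$ on $[0,t]$, we obtain subnormalization $2K$ with an additional factor $K^2$, up to logarithms. The same holds with block entries and boundary corrections (Theorem~\ref{thm:main}). We know of no published algorithm for these classes whose cost is subpolynomial in $t\norm A$.

There are two steps. First, the resolvent of $A$ is a Cauchy-like matrix when written between the circulant and skew-circulant eigenbases. We show that its generators have a description of size nearly linear in $m$, from which the resolvent can be encoded close to its spectral norm. Second, one resolvent call maps a history state spread over $\tau$ time steps to a history state spread over the next $2\tau$ steps. We double the window up to the scale of the whole evolution and then halve it down to the final time. This second step applies to any power-bounded matrix and uses no spectral information.

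Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:inverse} and~\ref{sec:powers} present the two steps. Section~\ref{sec:main} states the main theorem and the lower bounds, Section~\ref{sec:pde} treats PDEs, and Section~\ref{sec:discussion} lists what remains open. The longer proofs are in the appendices.

\section{Preliminary}\label{sec:prelim}

Norms are spectral norms, $\Herm(A)=(A+A^\dagger)/2$ and $\Skew(A)=(A-A^\dagger)/2$. We call $A$ \emph{dissipative} if $\Herm(A)\preceq0$. Throughout, $0<\epsilon\le1/2$.

Let $N=2^n$ and $\omega=e^{2\pi\ii/N}$, and let $L_n=\sum_{j<N-1}\ket{j+1}\bra j$ be the lower shift. As in \cite{Source}, the circulant and skew-circulant generators are
\begin{equation}
C_n=L_n^\top+\ket{N-1}\bra0,\qquad N_n=L_n^\top-\ket{N-1}\bra0 .
\end{equation}
Put $\Gamma_n=\sum_j\omega^j\ket j\bra j$ and $F_\sigma=N^{-1/2}\sum_{j,k}\omega^{j(k+\sigma)}\ket j\bra k$ for $\sigma\in\{0,\frac12\}$. Then $F_0$ is the QFT, $F_{1/2}$ is the QFT followed by $n$ phase gates, and
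\begin{equation}\label{eq:diag}
C_n=F_0\Gamma_nF_0^\dagger,\qquad N_n=\omega^{1/2}F_{1/2}\Gamma_nF_{1/2}^\dagger .
\end{equation}
We work on $\mathbb C^N\otimes\mathbb C^d$, call the two indices \emph{site} and \emph{channel}, and omit tensor factors equal to the identity.

\begin{definition}
Let $1\le m<N$. A matrix is \emph{quasi-Toeplitz of type $(m,d,r)$} if
\begin{equation}\label{eq:quasi}
A=T+\sum_{i=1}^r x_iy_i^\dagger,\qquad
T=\I\otimes\alpha_0+\sum_{k=1}^m\left[L_n^k\otimes\alpha_{-k}+(L_n^\top)^k\otimes\alpha_k\right],
\end{equation}
where $\alpha_k\in\mathbb C^{d\times d}$ and the vectors $x_i,y_i$ are supported on the first $m$ and last $m$ sites. The entries of the $\alpha_k$, $x_i$ and $y_i$ are the \emph{data} of $A$.
\end{definition}

The banded Toeplitz matrices of \cite{Source} have type $(m,1,0)$. We do not assume $m\ll N$.

\begin{definition}
A unitary $U$ is a \emph{$(\beta,\epsilon)$-block encoding} of $Y$ if $\norm{Y-\beta(\bra0\otimes\I)U(\ket0\otimes\I)}\le\epsilon$, where $\ket0$ is the initial state of the ancillas. The number $\beta$ is the \emph{subnormalization}.
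\end{definition}

We count all one- and two-qubit gates, including those for arithmetic, and assume no quantum memory oracle. Our circuits read finite-precision approximations of the data from a register that they leave unchanged. They can therefore be run on a superposition of data. Products of block encodings multiply the subnormalizations, and a Linear Combination of Unitaries (LCU) adds them. We also use the following known results.

\begin{lemma}[Theorems 41 and 30 of \cite{QSVT}, and \cite{BCCKS}]\label{lem:qsvt}
Let $U$ be a $(\beta,0)$-block encoding of $Y$. A use of $U$ means a possibly controlled call to $U$ or $U^\dagger$, together with a number of gates linear in the number of its ancillas.
\begin{enumerate}
\item[(i)] If $\norm{Y^{-1}}\le\kappa$, then $\bigoh(\beta\kappa\log(\beta\kappa/\epsilon))$ uses give a $(4\kappa,\epsilon\kappa)$-block encoding of $Y^{-1}$.
\item[(ii)] If $\frac87\norm Y\le\beta'\le\beta$ and $\beta'>0$, then $\bigoh\big(\frac\beta{\beta'}\log\frac{\beta}{\beta'\epsilon}\big)$ uses give a $(\beta',\epsilon\beta')$-block encoding of $Y$.
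\item[(iii)] If $\beta=2$ and $Y$ is within $\epsilon$ of a unitary $V$, then three uses give a $(1,\bigoh(\epsilon))$-block encoding of $V$.
\end{enumerate}
\end{lemma}

The rotation angles in these circuits can be found in classical polynomial time \cite{Haah}.

\begin{lemma}[LCHS identity, Theorem 1 of \cite{LCHS}]\label{lem:lchs}
If $A$ is dissipative and $t\ge0$, then
\begin{equation}
e^{tA}=\int_{\mathbb R}\frac{e^{t(\Skew(A)+\ii k\Herm(A))}}{\pi(1+k^2)}\,dk .
\end{equation}
\end{lemma}

\section{Block encoding of Toeplitz inverses}\label{sec:inverse}

A Toeplitz matrix intertwines $C_n$ and $N_n$ up to a term of low rank, and so does its inverse. The next lemma is the classical reduction to Cauchy-like form \cite{KKM,GKO}, adapted to Eq.~\eqref{eq:quasi}. The rank in it does not depend on $m$.

\begin{lemma}\label{lem:cauchy}
Let $M$ be invertible and of type $(m,d,r)$, and let $\varrho=2(d+r)$. From the data one can read off vectors $f_s,g_s$, supported on the first $m+1$ and last $m+1$ sites, such that
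\begin{equation}\label{eq:displacement}
MC_n-N_nM=\sum_{s=1}^{\varrho}f_sg_s^\dagger .
\end{equation}
Put $u_s=F_0^\dagger M^{-1}f_s$ and $v_s=F_{1/2}^\dagger(M^\dagger)^{-1}g_s$, with components $u_s(j),v_s(k)\in\mathbb C^d$. Then
\begin{equation}\label{eq:cauchy}
\bra jF_0^\dagger M^{-1}F_{1/2}\ket k=\frac{\sum_s u_s(j)v_s(k)^\dagger}{\omega^j-\omega^{k+1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
For $i<N-1$ and $j>0$, the $(i,j)$ blocks of $TC_n$ and $N_nT$ both equal $\alpha_{j-i-1}$. Their difference thus occupies one block row and one block column, and by bandedness only the stated sites. Each $xy^\dagger$ contributes $x(C_n^\dagger y)^\dagger-(N_nx)y^\dagger$. This proves Eq.~\eqref{eq:displacement}. Multiplying its left-hand side by $M^{-1}$ on both sides gives $C_nM^{-1}-M^{-1}N_n$, and Eq.~\eqref{eq:diag} then gives Eq.~\eqref{eq:cauchy}.
\end{proof}

Blocks of Eq.~\eqref{eq:cauchy} away from the diagonal have low numerical rank \cite{MRT}. Nguyen, Kiani and Lloyd \cite{NKL} showed how to block encode such hierarchical matrices level by level, given access to the factors of the blocks. In our case the factors involve the vectors $u_s$ and $v_s$, which solve linear systems of exponential size and possibly exponential condition number. We show that these vectors are, to exponential accuracy, piecewise polynomial with nearly linearly many pieces in $m$, and that the pieces can be computed at a matching cost.

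A \emph{channel block} of a matrix $Y$ is an $N\times N$ matrix $(\I\otimes\bra c)Y(\I\otimes\ket{c'})$.

\begin{theorem}\label{thm:inverse}
Let $M$ be of type $(m,d,r)$, with data bounded by $2^b$ and $\norm{M^{-1}}\le2^b$. Let $X$ be $M^{-1}$ or one of its channel blocks, and let $\kappa\in[1,2^b]$ satisfy $\kappa\ge\norm X$. Then $X$ has a $(\chi\kappa,2^{-b})$-block encoding with $m\cdot\poly(n,d,r,b)$ gates, where $\chi=\bigoh(nd^2(d+r))$ depends only on $n,d,r$. The same circuit serves all admissible values of the data and of $\kappa$, which it reads from a register.
\end{theorem}

The proof is in Appendices~\ref{app:technical} and~\ref{app:inverse}. No condition is imposed on the symbol of $M$, which may vanish on the unit circle.

\section{Block encoding of matrix powers}\label{sec:powers}

In this section $S$ is any square matrix such that
\begin{equation}\label{eq:powerbound}
\norm{S^k}\le K\quad\text{for }0\le k\le p,\qquad\text{where } p\ge2\ln(eK).
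\end{equation}
We add a clock register, and call an interval of $\{0,\dots,p\}$ a \emph{window}. For a window $W$ lying entirely before a window $W'$, define
\begin{equation}\label{eq:B}
B(W',W)=\frac1{\sqrt{|W'||W|}}\sum_{s'\in W'}\sum_{s\in W}\ket{s'}\bra s\otimes S^{s'-s}.
\end{equation}
This operator maps the history state $|W|^{-1/2}\sum_{s\in W}\ket s\otimes S^s\ket\psi$ to the corresponding state on $W'$.

\begin{lemma}\label{lem:compose}
For windows $W<W'<W''$,
\begin{equation}
B(W'',W')B(W',W)=B(W'',W),\qquad\norm{B(W',W)}\le K .
\end{equation}
\end{lemma}

\begin{proof}
In the product, each of the $|W'|$ intermediate times contributes the same matrix $S^{s''-s}$, which cancels the factor $1/|W'|$. An array of $|W'|\times|W|$ blocks of norm at most $K$ has norm at most $K\sqrt{|W'||W|}$.
\end{proof}

Partition $\{0,\dots,p\}$ into consecutive windows $W_0=\{0\},W_1,\dots,W_J=\{p\}$ whose lengths first double, then stay constant, and finally halve. As Appendix~\ref{app:powers} shows, $J=\bigoh(\log(pK))$ windows suffice. Lemma~\ref{lem:compose} gives the exact formula
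\begin{equation}\label{eq:product}
\ket p\bra0\otimes S^p=B(W_J,W_{J-1})\cdots B(W_2,W_1)\,B(W_1,W_0).
\end{equation}
Each factor is Toeplitz in the clock index. After a QFT on the clock it is obtained from the resolvent
\begin{equation}\label{eq:resolvent}
R(\tau,\theta)=\big(\I-e^{-1/\tau+\ii\theta}S\big)^{-1},\qquad 1\le\tau\le\frac p{2\ln(eK)},
\end{equation}
with $\tau$ the length of the window. Equation~\eqref{eq:powerbound} implies, for all $k\ge0$,
\begin{equation}\label{eq:resbound}
e^{-k/\tau}\norm{S^k}\le e^{-k/\tau}K^{1+k/p}\le Ke^{-k/(2\tau)},\qquad\text{and hence}\qquad\norm{R(\tau,\theta)}\le K(1+2\tau)\le3K\tau .
\end{equation}

Multiplying the $J$ block encodings directly would give a subnormalization of at least $K^J$, which is a power of $p$ even for constant $K>1$. However, by Lemma~\ref{lem:compose} every consecutive subproduct in Eq.~\eqref{eq:product} has norm at most $K$. We can therefore treat the $J$ factors as the steps of a history-state linear system, as in \cite{Berry,Krovi}. The inverse of this system has norm only $\bigoh(JK)$.

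\begin{theorem}\label{thm:powers}
Assume Eq.~\eqref{eq:powerbound}. Let $\chi\ge1$, let $\beta>0$ satisfy $\frac43\norm{S^p}\le\beta\le2K$, and put $\lambda=\log(2p\chi K^2/(\epsilon\beta))$. There is an accuracy $\eta=2^{-\bigoh(\lambda)}$ with the following property. Given a circuit that reads $(\tau,\theta)$ from a register and is a $(3\chi K\tau,\eta)$-block encoding of $R(\tau,\theta)$, one obtains a $(\beta,\epsilon\beta)$-block encoding of $S^p$ with
\begin{equation}
\bigoh\big(\chi K^3\lambda^4/\beta\big)
\end{equation}
uses of this circuit and $\poly(\lambda)$ further gates per use.
\end{theorem}

The proof is in Appendix~\ref{app:powers}.

\section{The QFT--resolvent product formula}\label{sec:main}

We apply Eq.~\eqref{eq:product} to the Euler step $S=\I+tA/p$. Since $p$ enters only through its logarithm, it can be taken exponentially large. The matrices inverted in Eq.~\eqref{eq:resolvent} have the same type as $A$, so Theorem~\ref{thm:inverse} supplies the required circuit.

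\begin{theorem}[Main theorem]\label{thm:main}
Let $A$ be quasi-Toeplitz of type $(m,d,r)$ with data bounded by $a$, let $t\ge0$, and put
\begin{equation}
\Lambda=n+d+r+\log\frac{(2+a)(2+t)}{\epsilon}.
\end{equation}
\begin{enumerate}
\item[(a)] If $A$ is dissipative, then $e^{tA}$ has a $(1,\epsilon)$-block encoding with $m\cdot\poly(\Lambda)$ gates.
\item[(b)] For arbitrary $A$, let $K$ and $\beta$ be given numbers such that
\begin{equation}
\max_{0\le s\le t}\norm{e^{sA}}\le K,\qquad 2\norm{e^{tA}}\le\beta\le2K .
\end{equation}
Then $e^{tA}$ has a $(\beta,\epsilon\beta)$-block encoding whose number of gates is
\begin{equation}
m\cdot\frac{K^3}{\beta}\cdot\poly\Big(\Lambda,\log\frac{2K^2}\beta\Big).
\end{equation}
\end{enumerate}
The circuits can be constructed classically in time polynomial in these bounds.
\end{theorem}

The proof is in Appendix~\ref{app:main}. If the circulant and skew-circulant parts of $T$ are dissipative, as in the analysis of \cite{Source}, then so is $T$. Part (a), applied to $tT$ at time one, then gives Eq.~\eqref{eq:headline}. Both parts can also be applied to $A-\mu\I$ for real $\mu$, which factors out a uniform growth or decay $e^{\mu t}$.

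In particular, part (a) encodes the exponential of any quasi-Toeplitz $A$ with subnormalization $e^{\mu t}$, where $\mu$ is an upper bound on the eigenvalues of $\Herm(A)$. Part (b) can be far better. For example, let $g>0$ and
\begin{equation}
T=-\ii N^2\big(e^{g/N}L_n+e^{-g/N}L_n^\top\big).
\end{equation}
The largest eigenvalue of $\Herm(T)$ is $2N^2\sinh(g/N)\cos\frac\pi{N+1}\sim2gN$, so $e^{\mu t}$ is doubly exponential in $n$. On the other hand, $\mathrm{diag}(e^{gj/N})$ conjugates $T$ to a skew-Hermitian matrix, so $K=e^g$ is valid for all $N$ and $t$. The algorithm needs only the number $K$, and not the similarity that proves the bound.

\subsection{Lower bounds}

The factor $m$ is necessary, even for unitary evolution over a constant time.

\begin{proposition}\label{prop:m}
For all $1\le m<N$ and $\beta\ge1$ there is a Hermitian matrix $H$ of type $(m,1,0)$ with $\norm H\le1$ such that every $(\beta,1/50)$-block encoding of $e^{-\ii H/3}$ has $\Omega(m/\log(2nm\beta))$ gates.
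\end{proposition}

One might hope that $K$ could also enter only through its logarithm, as the condition number does in Theorem~\ref{thm:inverse}. Standard complexity assumptions exclude this.

\begin{proposition}\label{prop:K}
Suppose that, for $m=1$, $\beta\ge1$ and $\epsilon=10^{-3}$, circuits for the block encodings in Theorem~\ref{thm:main}(b) can be constructed in time $G(K)\poly(\Lambda)$, with $G$ nondecreasing. If $G$ is polylogarithmic, then $\mathsf{NP}\subseteq\mathsf{BQP}$. If $G(K)=K^{o(1)}$, then 3-SAT with $c$ clauses can be solved in quantum time $2^{o(c)}$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:lower}.

\section{Application to discretised evolution equations}\label{sec:pde}

Consider a fixed system of linear PDEs with constant coefficients on $[0,1]$. Discretise it with a fixed stencil and spacing $\delta_x=\Theta(1/N)$, and impose homogeneous boundary conditions by changing a fixed number of entries in the corners of the matrix. This includes Dirichlet, Neumann, Robin and periodic conditions, and one-sided closures of any fixed order. The generator is quasi-Toeplitz with $m,d,r=\bigoh(1)$ and $a=N^{\bigoh(1)}$. The scheme is \emph{stable} on $[0,t]$, in the sense of Lax and Richtmyer \cite{LR}, if $\norm{e^{sA}}\le K$ there with $K$ independent of $N$. This is the hypothesis of Theorem~\ref{thm:main}(b).

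\begin{corollary}
The propagator of every such stable scheme has a $(2K,\epsilon)$-block encoding with $K^2\poly\big(n,\log(K(2+t)/\epsilon)\big)$ gates.
\end{corollary}

Stable boundary closures need not be dissipative. Liang and Liu \cite{LiangLiu} point out that ghost-point closures can make the subnormalization of LCHS exponential in $N^2t$, and they redesign the discretisation to avoid this. The corollary applies to any stable closure as it stands.

As a dissipative example, take $\partial_tu=c_2\partial_x^2u-c_1\partial_xu$ with Dirichlet conditions:
\begin{equation}
A=\frac{c_2}{\delta_x^2}\big(L_n-2\I+L_n^\top\big)+\frac{c_1}{2\delta_x}\big(L_n-L_n^\top\big).
\end{equation}
Part (a) applies for all $c_2\ge0$ and real $c_1$. It covers the limit $c_2=0$, where no mode decays and a frequency cutoff is unavailable. For a separable problem on a $D$-dimensional box, the propagator is a tensor product of $D$ such factors. The subnormalization is then still one, and the gate count is nearly linear in $D$.

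\subsection{Dense Toeplitz matrices and fractional diffusion}

The channels in Theorem~\ref{thm:inverse} let us treat some matrices of full bandwidth at polylogarithmic cost.

\begin{corollary}\label{cor:dense}
Theorem~\ref{thm:main} holds, with $q$ added to $\Lambda$, for
\begin{equation}\label{eq:dense}
A=A_0+\sum_{i=1}^qw_i(\I-z_iZ_i)^{-1},\qquad Z_i\in\{L_n,L_n^\top\},\quad|z_i|\le1,\quad|w_i|\le a,
\end{equation}
where $A_0$ has type $(m,1,r)$ and data bounded by $a$.
\end{corollary}

The shifted Gr\"unwald discretisation \cite{MT} of two-sided fractional diffusion of order $1<\gamma<2$, with absorbing boundaries and fixed coefficients $c_\pm\ge0$, is
\begin{equation}\label{eq:fractional}
A=\delta_x^{-\gamma}\big(c_+G_\gamma+c_-G_\gamma^\top\big),\qquad\bra iG_\gamma\ket j=g_{i-j+1},\qquad g_k=(-1)^k\binom\gamma k,
\end{equation}
with $g_k=0$ for $k<0$. This matrix is dense and in general non-normal.

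\begin{corollary}\label{cor:fractional}
For the matrix in Eq.~\eqref{eq:fractional}, $e^{tA}$ has a $(1,\epsilon)$-block encoding with $\poly\big(n,\log((2+t)/\epsilon)\big)$ gates.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:dense}.

\section{Discussion and conclusions}\label{sec:discussion}

We have shown that stable evolution under a banded Toeplitz matrix can be exponentially fast-forwarded, whether or not the matrix is normal or dissipative. Relative to the QFT--Trotter formula \cite{Source}, the dependence on time, norm and precision improves from polynomial to polylogarithmic. The factor exponential in $t\norm\alpha_1$ is replaced by a power of the true growth $K$. Relative to optimal black-box solvers \cite{LowSomma,RootSparsity}, the improvement is exponential in $t\norm A$. The dependence on the bandwidth is optimal up to logarithmic factors.

The results have limits. They are asymptotic: we have not optimised the polylogarithmic factors, and the reversible arithmetic makes the circuits much more complicated than a Trotter step. They concern the propagator. Preparing a normalised solution also requires the initial state and $\bigoh(\beta\norm{\boldsymbol u(0)}/\norm{\boldsymbol u(t)})$ rounds of amplitude amplification. Part (b) of the main theorem takes the bounds $K$ and $\beta$ as input.

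The best power of $K$ remains open. Proposition~\ref{prop:K} uses a growing number of channels and values of $\beta$ well below $K$, so it does not rule out a milder dependence when $d=1$ or $\beta=2K$. Non-separable problems in several dimensions are also open. Theorem~\ref{thm:powers} reduces their fast-forwarding to the construction of resolvents.

\appendix

\section{Technical lemmas and proofs}\label{app:technical}

This appendix contains the classical part of Theorem~\ref{thm:inverse}. We measure cost by the size of a Boolean circuit, so that reversible simulation adds only a constant factor.

The first lemma is a form of the inversion of Toeplitz-like matrices by homotopy and compression \cite{Pan}. We prove it because we need a bound on bit operations that is polylogarithmic in the condition number. For a matrix $Y$ of order $Pd$, with $P=2^\nu$, put $\nabla Y=C_\nu Y-YN_\nu$. A \emph{generator of length $\varrho$} for $Y$ is an expression of $\nabla Y$ as a sum of $\varrho$ outer products.

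\begin{lemma}\label{lem:solve}
Suppose that $Y$ is given by a generator of length $\varrho$, and that the vectors of the generator, the vector $f$ and the matrix $Y^{-1}$ have norm at most $2^q$. Then $Y^{-1}f$ can be computed to error $2^{-q}$ by a circuit of size $P\cdot\poly(\nu,d,\varrho,q)$.
\end{lemma}

\begin{proof}
In this proof ``poly'' refers to $\nu,d,\varrho,q$. Since $C_\nu^P=\I$ and $N_\nu^P=-\I$, a telescoping sum gives
\begin{equation}\label{eq:recover}
Y=\frac12\sum_{k=0}^{P-1}C_\nu^{-k-1}(\nabla Y)N_\nu^k,\qquad\frac12\norm{\nabla Y}\le\norm Y\le\frac P2\norm{\nabla Y}.
\end{equation}
A term $uv^\dagger$ of the generator contributes $\frac12\sum_k(v^\dagger N_\nu^kf)C_\nu^{-k-1}u$ to $Yf$, which is a correlation followed by a convolution. Hence $Y$, and similarly $Y^\dagger$, can be applied with $\bigoh(\varrho d)$ fast Fourier transforms (FFTs). The matrix $\Delta=C_\nu-N_\nu=\nabla\I$ has rank $d$, and
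\begin{align}
\nabla(YY')&=(\nabla Y)Y'+Y\nabla Y'-Y\Delta Y',\nonumber\\
\nabla(Y^\dagger)&=N_\nu(\nabla Y)^\dagger C_\nu+\Delta Y^\dagger+Y^\dagger\Delta,\\
\nabla(Y^{-1})&=-Y^{-1}(\nabla Y)Y^{-1}+\Delta Y^{-1}+Y^{-1}\Delta .\nonumber
\end{align}
Thus generators of sums, products and adjoints are computed by FFTs, and their lengths add, up to $\bigoh(d)$.

Let $H_j=Y^\dagger Y+2^{-j}\I$. By these identities, $\nabla(H_j^{-1})$ has rank at most $\varrho'=2\varrho+6d$. At stage $j$ we hold a generator of length at most $\varrho'$ for a matrix $Z$ with $\norm{\I-H_jZ}\le2/3$. We start with $Z=2^j\I$ at a value $j=-\poly$ for which $2^j\norm Y^2\le1/2$.

Truncating the series $H_j^{-1}=Z\sum_{k\ge0}(\I-H_jZ)^k$ after poly terms gives an approximation with error $\eta=2^{-\poly}$ and a generator of poly length. By Eq.~\eqref{eq:recover}, its displacement is within $2\eta$ of $\nabla(H_j^{-1})$, and so within $2\eta$ of a matrix of rank at most $\varrho'$. Orthogonalising the two thin factors and taking a singular value decomposition of poly order, we find a matrix of rank at most $\varrho'$ within $3\eta$ of this displacement. It is the displacement of a matrix $Z'$ with $\norm{Z'-H_j^{-1}}\le\frac52P\eta$. Since
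\begin{equation}
\norm{\I-H_{j+1}H_j^{-1}}=2^{-j-1}\norm{H_j^{-1}}\le\tfrac12,
\end{equation}
the matrix $Z'$ satisfies the requirement of stage $j+1$ when $\eta$ is small enough. After poly stages, $Z'Y^\dagger f$ is within $2^{-q}$ of $Y^{-1}f$. Errors do not accumulate between stages. Within a stage all magnitudes are at most $2^{\poly}$, so numbers with poly digits suffice.
\end{proof}

For the rest of this appendix and the next, ``poly'' refers to $n,d,r,b$, and a number is \emph{moderate} if it is at most $2^{\poly}$. To \emph{compute} a quantity means to find it to any prescribed error $2^{-\poly}$ with a circuit of size $m\cdot\poly$.

Let $P$ be the least power of two with $P\ge\min(2m+2,N)$, so that $m<P\le\min(4m+4,N)$. Let $\Omega$ consist of the first $P/2$ and last $P/2$ sites. It contains the supports in Lemma~\ref{lem:cauchy}. Cut the frequency range $\{0,\dots,N-1\}$ into $P$ equal intervals, called \emph{arcs}.

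A \emph{table} is a function of the frequency specified as follows. Each arc is cut into poly many intervals, and on each interval the function is a polynomial of poly degree whose coefficients have poly binary digits. For tables $u,v$ and an interval $I$, a circuit of size $m\cdot\poly$ evaluates
\begin{equation}\label{eq:tablesums}
u(j)\qquad\text{and}\qquad\sum_{j\in I}\overline{u(j)}\,v(j)
\end{equation}
\emph{exactly}. Each arc finds its own contribution from Faulhaber's formula for sums of powers, and the $P$ contributions are added.

\begin{lemma}\label{lem:tables}
Let $M$ have type $(m,d,r)$, with moderate data and moderate $\norm{M^{-1}}$. Fix $\sigma\in\{0,\frac12\}$, put $\hat\alpha_j=\sum_k\alpha_k\omega^{k(j+\sigma)}$, and suppose that $\max_j|\det\hat\alpha_j|^{-1}$ is moderate. If $f$ is supported on $\Omega$ and has moderate norm, then one can compute tables for the $d$ channels of $F_\sigma^\dagger M^{-1}f$.
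\end{lemma}

\begin{proof}
\emph{Step 1: trigonometric polynomials.} On the arc with index $l$, write $j=(l+y)N/P$ with $0\le y<1$. For $|k|\le P$,
\begin{equation}\label{eq:taylor}
\omega^{kj}=e^{2\pi\ii kl/P}\sum_{q\ge0}\frac{(2\pi\ii k/P)^q}{q!}\,y^q ,
\end{equation}
and poly many terms give the required accuracy. For a sum $\sum_{|k|\le P}c_k\omega^{kj}$ with moderate coefficients, one FFT of length $P$ gives the coefficient of $y^q$ on all arcs at once. So we can compute a table for the sum. Conversely, given a table $u$, we can compute all the sums $\sum_j\omega^{kj}u(j)$ with $|k|\le P$. To do so, find the moments $\sum y^qu(j)$ on each arc and apply one FFT for each $q$.

\emph{Step 2: the inverse symbol.} Replace $\hat\alpha_j$ on each arc by its polynomial from Step 1. Since $\norm{\hat\alpha_j^{-1}}$ is moderate, this changes the inverse negligibly. By Cramer's rule it remains to tabulate $1/h(j)$, where $h$ is a polynomial of degree at most $D=\poly$ and $1/|h|$ is moderate at the integers of the arc.

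Bisect the arc repeatedly. Accept an interval of length $w$ with first point $c$ if $w=1$ or if
\begin{equation}\label{eq:test}
\frac{|h^{(q)}(c)|}{q!}\le\frac{|h(c)|}{(8w)^q}\qquad\text{for }1\le q\le D .
\end{equation}
After squaring, this is an exact test on rational numbers. The ratio $h^{(q)}(c)/(q!\,h(c))$ is the $q$-th elementary symmetric function of the numbers $1/(c-z)$, where $z$ runs over the roots of $h$. Hence the test succeeds whenever all roots are at distance at least $8Dw$ from $c$. At most $D(16D+1)$ intervals of each length are therefore rejected, and the arc is cut into $\bigoh(nD^2)$ pieces.

If Eq.~\eqref{eq:test} holds, then $|h(z)|\ge\frac23|h(c)|$ on the complex disc $|z-c|\le2w$. By Cauchy's estimate, the $q$-th term of the Taylor series of $1/h$ at $c$ is at most $\frac32\,2^{-q}/|h(c)|$ on the interval. Truncating this series, or evaluating directly when $w=1$, gives a table for $\hat\alpha_j^{-1}$. Each arc is handled by its own circuit of poly size.

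\emph{Step 3: the boundary system.} We use the classical reduction of a banded Toeplitz system to a circulant one \cite{Jain}. Let $\mathcal C=F_\sigma\,\mathrm{diag}(\hat\alpha_j)F_\sigma^\dagger$. By Eq.~\eqref{eq:diag}, this is $\sum_kC_n^k\otimes\alpha_k$ or $\sum_kN_n^k\otimes\alpha_k$. Let $E$ be the isometry that includes the sites of $\Omega$ in the full space. The difference $M-\mathcal C$ is supported on $\Omega\times\Omega$, so $M=\mathcal C+EVE^\dagger$ for an explicit matrix $V$. Put $G=E^\dagger\mathcal C^{-1}E$ and $Y=\I+VG$. Then $M\mathcal C^{-1}E=EY$, which gives
\begin{equation}\label{eq:woodbury}
Y^{-1}=E^\dagger\mathcal CM^{-1}E,\qquad M^{-1}f=\mathcal C^{-1}Ez,\qquad z=Y^{-1}E^\dagger f .
\end{equation}
In particular $\norm{Y^{-1}}$ is moderate.

The blocks of $G$ are $N^{-1}\sum_j\omega^{(s-s')(j+\sigma)}\hat\alpha_j^{-1}$ with $s,s'\in\Omega$. Modulo $N$, the difference $s-s'$ has modulus less than $P$, so Steps 1 and 2 compute these blocks. The matrix $G$ is a $2\times2$ array of block Toeplitz matrices, and so is $V$, apart from $r$ given outer products. The displacement of such an array occupies two block rows and two block columns. We thus obtain a generator of length $\bigoh(d+r)$ for $Y$, and Lemma~\ref{lem:solve} computes $z$.

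Finally, $(F_\sigma^\dagger M^{-1}f)(j)=\hat\alpha_j^{-1}(F_\sigma^\dagger Ez)(j)$. The last factor is a trigonometric polynomial in $j$ of degree at most $P/2$. Step 1 tabulates it, and we multiply the two tables arc by arc.
\end{proof}

\section{Proof of Theorem~\ref{thm:inverse}}\label{app:inverse}

It suffices to treat a channel block $X$. Indeed, $M^{-1}$ is a sum of $d^2$ channel blocks tensored with matrices $\ket c\bra{c'}$, and each has norm at most $\norm{M^{-1}}$. Until the last paragraph we assume that the determinant condition of Lemma~\ref{lem:tables} holds for both values of $\sigma$. It then also holds for $M^\dagger$.

Apply Lemma~\ref{lem:tables} to the vectors of Lemma~\ref{lem:cauchy}, and let $u_s,v_s$ now denote the scalar tables of the two relevant channels. Define
\begin{equation}
\widetilde X_{jk}=\frac{Q_{jk}}{x_j-y_k},\qquad Q_{jk}=\sum_{s=1}^\varrho u_s(j)\overline{v_s(k)},\qquad x_j=\omega^j,\quad y_k=\omega^{k+1/2}.
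\end{equation}
Since $|x_j-y_k|\ge2/N$, sufficiently accurate tables give $\norm{\widetilde X-F_0^\dagger XF_{1/2}}\le2^{-b-2}$. Below we use only that $\norm{\widetilde X}\le2\kappa$. We encode $\widetilde X$ and multiply by $F_0$ on the left and $F_{1/2}^\dagger$ on the right.

\emph{Layers.} Call two dyadic intervals of equal length \emph{neighbours} if they coincide or are cyclically adjacent. Parents of neighbours are neighbours. Hence a pair $(j,k)$ either satisfies $j-k\equiv0,\pm1\pmod N$, or lies in exactly one product $I\times I'$ of non-neighbours whose parents are neighbours. In the second case the indices of $I$ and $I'$ differ cyclically by $\pm2$ or $\pm3$.

Grouping the pairs by length and offset writes $\widetilde X$ as a sum of at most $4n+3$ \emph{layers}. The three near-diagonal layers are weighted cyclic shifts, with computable weights of modulus at most $2\kappa$. A controlled rotation and an addition encode each of them with subnormalization $2\kappa$. Every other layer consists of blocks $\widetilde X_{II'}$ that share no rows and no columns.

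\emph{One block.} Let $\vartheta=2\pi|I|/N$, so that $\vartheta\le\pi/2$. An interval starting at $j_0$ corresponds to the angles in $2\pi j_0/N+[0,\vartheta)$. Let $c$ be the point of the unit circle at the middle of the angles of $I$. For $j\in I$ and $k\in I'$,
\begin{equation}\label{eq:geometry}
|x_j-c|\le\frac\vartheta2,\qquad\vartheta\le2\sin\frac{3\vartheta}4\le|y_k-c|\le\frac{7\vartheta}2 .
\end{equation}
Because $Q_{II'}=\mathrm{diag}(x_j-c)\,\widetilde X_{II'}-\widetilde X_{II'}\,\mathrm{diag}(y_k-c)$, it follows that
\begin{equation}\label{eq:Qbound}
\norm{Q_{II'}}\le4\vartheta\norm{\widetilde X}\le8\vartheta\kappa .
\end{equation}
By Eq.~\eqref{eq:geometry}, the matrices $D=\mathrm{diag}(2(x_j-c)/\vartheta)$ and $D'=\mathrm{diag}(\vartheta/(y_k-c))$ are contractions. Expanding $1/(x_j-y_k)$ in a geometric series about $c$ gives
\begin{equation}\label{eq:series}
\widetilde X_{II'}=-\sum_{q\ge0}2^{-q}\,D^q\,\frac{Q_{II'}}\vartheta\,(D')^{q+1}.
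\end{equation}

The individual terms $u_sv_s^\dagger$ may be much larger than their sum $Q_{II'}$. To remove this cancellation, apply the Gram--Schmidt process, without normalising, to the restrictions of the $u_s$ to $I$. This can be done in exact rational arithmetic from the sums in Eq.~\eqref{eq:tablesums}. It gives $Q_{II'}=\sum_{s\le\varrho}u_s'v_s'^\dagger$, where the $u_s'$ are orthogonal and the $u_s',v_s'$ are known rational combinations of the tables. Since $u_s'^\dagger Q_{II'}=\norm{u_s'}^2v_s'^\dagger$, Eq.~\eqref{eq:Qbound} shows that the weights
\begin{equation}
w_s=\frac{\norm{u_s'}\,\norm{v_s'}}{8\vartheta\kappa}
\end{equation}
lie in $[0,1]$. The entries of $u_s'$ and $v_s'$, and their squared norms on all subintervals, are available exactly. The Grover--Rudolph procedure \cite{GR}, followed by a diagonal phase, therefore prepares the normalised vectors with $m\cdot\poly$ gates. Terms with $w_s=0$ need no preparation.

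\emph{One layer.} Fix $s$. The leading qubits of the frequency register label the interval $I'$. Controlled on them, undo the preparation of $v_s'$ on the remaining qubits, and flag failure if those qubits are not all zero. Rotate an ancilla to produce the amplitude $w_s$, using weight zero if $I'$ does not occur in the layer. Add the offset to the leading qubits, so that they label $I$, and prepare $u_s'$. This encodes the blocks $u_s'v_s'^\dagger$ of the whole layer with subnormalization $8\vartheta\kappa$.

The diagonal factors in Eq.~\eqref{eq:series}, set to zero on unused intervals, take one controlled rotation and one phase each. An LCU over $s$ and over poly many values of $q$ then encodes the layer with subnormalization $16\varrho\kappa$. Summing the layers gives subnormalization $\chi\kappa$ with $\chi=16\varrho(4n+3)$, using $m\cdot\poly$ gates. The truncation of the series and the rounding of the angles can be made to contribute at most $2^{-b-2}$. All arithmetic is uncomputed.

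\emph{Zeros of the symbol.} For general $M$, run this circuit on $M+\xi\I$, with $\xi$ in a uniform superposition over $\{0,\delta,\dots,(2^l-1)\delta\}$. Treat the register of $\xi$ as an LCU ancilla, so that the encoded matrix is the average over $\xi$.

Call $\xi$ bad if $-\xi$ is at distance less than $\delta/2$ from an eigenvalue of one of the $2N$ matrices $\hat\alpha_j$, counting both values of $\sigma$. At most $2Nd$ values are bad. For every other value, $|\det(\hat\alpha_j+\xi\I)|\ge(\delta/2)^d$, so the construction above is valid. For a bad value the circuit is still unitary, and its error is at most $2\chi\kappa$. Choose $l=\poly$ with $4Nd\chi\kappa\,2^{-l}\le2^{-b-2}$ for all $\kappa\le2^b$, and then $\delta=2^{-l-3b-3}$. This gives $\norm{(M+\xi\I)^{-1}-M^{-1}}\le2^{-b-2}$, so the bound $\norm{\widetilde X}\le2\kappa$ still holds for the good values. The four errors, from the tables, the circuit, the shift and the bad values, add up to at most $2^{-b}$. \qed

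\section{Proof of Theorem~\ref{thm:powers}}\label{app:powers}

\emph{Windows.} Let $\tau_*$ be the largest power of two not exceeding $p/(2\ln(eK))$. Write $p+1=u\tau_*+w$ with $0\le w<\tau_*$. Then $2\le u=\bigoh(\ln(eK))$. If $\tau_*=1$, use windows of length one. Otherwise use the lengths
\begin{equation}
1,1,2,4,\dots,\frac{\tau_*}2,\ \underbrace{\tau_*,\dots,\tau_*}_{u-2},\ \frac{\tau_*}2,\dots,4,2,1,1,
\end{equation}
which sum to $u\tau_*$. For each power $2^i$ in the binary expansion of $w$, repeat one window of length $2^i$. This gives $J=\bigoh(\lambda)$. The first and last windows are single points, and adjacent lengths differ by a factor of at most two.

\emph{One factor.} Let $W,W'$ be adjacent windows, and put $\tau=|W|$, $\rho=e^{-1/\tau}$ and $s_0=\min W$. Use a clock of $\nu=\bigoh(\lambda)$ qubits with $2^\nu>p$ and $2^\nu\ge p\ln(2K^2/\eta)$. On it, $C_\nu^\dagger\ket s=\ket{s+1\bmod2^\nu}$. Writing $F$ for the QFT on the clock, Eq.~\eqref{eq:diag} gives
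\begin{equation}
\mathcal R:=\big(\I-\rho\,C_\nu^\dagger\otimes S\big)^{-1}=F\Big(\sum_l\ket l\bra l\otimes R\big(\tau,-2\pi l/2^\nu\big)\Big)F^\dagger .
\end{equation}
One use of the given circuit thus yields a $(3\chi K\tau,\eta)$-block encoding of $\mathcal R$. Define
\begin{equation}
D=\sum_{s\in W}\rho^{s-s_0}\ket s\bra s,\qquad D'=\sum_{s'\in W'}\rho^{s_0-s'}\ket{s'}\bra{s'} .
\end{equation}
Then $\norm D\le1$ and $\norm{D'}\le e^3$. The Neumann series of $\mathcal R$ converges by Eq.~\eqref{eq:resbound}, and for $s\in W$ and $s'\in W'$ it gives
\begin{equation}
\bra{s'}D'\mathcal RD\ket s=S^{s'-s}\sum_{q\ge0}(\rho S)^{q2^\nu}.
\end{equation}
By Eq.~\eqref{eq:resbound} and $2\tau\le p$, the terms with $q\ge1$ have total norm at most $K^2\sum_{q\ge1}e^{-q2^\nu/p}\le\eta$. Consequently
\begin{equation}
\Big\lVert\frac{D'\mathcal RD}{\sqrt{|W||W'|}}-B(W',W)\Big\rVert\le\eta .
\end{equation}
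Since $\sqrt{|W||W'|}\ge\tau/\sqrt2$ and $\sqrt2\,e^3<29$, we obtain a $(90\chi K,30\eta)$-block encoding of $B(W',W)$.

\emph{The product.} Add a register for $j\in\{0,\dots,J\}$, and compute the parameters of the windows from it. One use of the given circuit then yields a $(90\chi K,30\eta)$-block encoding of
\begin{equation}
\mathcal B=\sum_{j=1}^J\ket j\bra{j-1}\otimes B(W_j,W_{j-1}).
\end{equation}
By Lemma~\ref{lem:compose}, $\mathcal B^k=\sum_{j\ge k}\ket j\bra{j-k}\otimes B(W_j,W_{j-k})$ has norm at most $K$ for $1\le k\le J$, and $\mathcal B^{J+1}=0$. Hence
\begin{equation}
\norm{(\I-\mathcal B)^{-1}}\le(J+1)K,\qquad\bra{J,p}(\I-\mathcal B)^{-1}\ket{0,0}=S^p,
\end{equation}
where the two labels refer to the new register and the clock.

Let $\widetilde{\mathcal B}$ be the matrix that is actually encoded. Take $\eta$ to be a sufficiently small constant times $\epsilon\beta/((J+1)K)^2$. Then $(\I-\widetilde{\mathcal B})^{-1}$ has norm at most $2(J+1)K$ and lies within $60\eta(J+1)^2K^2\le\epsilon\beta/8$ of $(\I-\mathcal B)^{-1}$. Apply Lemma~\ref{lem:qsvt}(i) to $\I-\widetilde{\mathcal B}$, and flip the bits that map $\ket{J,p}$ to $\ket{0,0}$. With $\bigoh(\chi K^2J\lambda)$ uses, this gives an $(8(J+1)K,\epsilon\beta/4)$-block encoding of $S^p$.

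The encoded matrix has norm at most $\frac34\beta+\frac18\beta$. Lemma~\ref{lem:qsvt}(ii) therefore reduces the subnormalization to $\beta$, with a further error of $\epsilon\beta/2$, after $\bigoh(JK\lambda/\beta)$ repetitions. The total number of uses is $\bigoh(\chi K^3J^2\lambda^2/\beta)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The data give an explicit bound $\bar a\ge\norm A$ with $\log(2+\bar a)=\bigoh(\Lambda)$.

\emph{Part (b).} Put
\begin{equation}
p=\Big\lceil\frac{8K^2(1+t\bar a)^2}{\epsilon\beta}\Big\rceil,\qquad h=\frac tp,\qquad S=\I+hA .
\end{equation}
Since $\beta\le2K$, we have $p\ge4K(1+t\bar a)^2$. Thus $h\bar a\le1$ and $\norm{S-e^{hA}}\le h^2\bar a^2$. For $k\le p$, expand $S^k$ in powers of the difference $S-e^{hA}$. A term containing $q$ differences contains $q+1$ factors $e^{sA}$ with $0\le s\le t$. Therefore
\begin{equation}
\norm{S^k-e^{khA}}\le K\big[(1+Kh^2\bar a^2)^k-1\big]\le\frac{2K^2t^2\bar a^2}p\le\frac{\epsilon\beta}4 .
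\end{equation}
It follows that $\norm{S^k}\le2K$ for $k\le p$ and that $\norm{S^p}\le\frac34\beta$. Also $p\ge4K\ge2\ln(2eK)$. So Theorem~\ref{thm:powers} applies, with $2K$ in place of $K$ and $\epsilon/2$ in place of $\epsilon$.

With $\zeta=e^{-1/\tau+\ii\theta}$, the matrix $\I-\zeta S=(1-\zeta)\I-\zeta hA$ has type $(m,d,r)$. Its data are computed from $(\tau,\theta)$ and the data of $A$, and its inverse has norm at most $\kappa=6K\tau$ by Eq.~\eqref{eq:resbound}. Theorem~\ref{thm:inverse}, with $b=\bigoh(\Lambda+\log(2K^2/\beta))$, provides the resolvent circuit. Multiplying its size by the number of uses gives the stated bound. The resulting circuit depends on the data only through the data register.

\emph{Part (a).} Substituting $k=\tan\varphi$ in Lemma~\ref{lem:lchs} gives
\begin{equation}
e^{tA}=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{tA_\varphi}\,d\varphi,\qquad A_\varphi=\Skew(A)+\ii\tan\varphi\,\Herm(A).
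\end{equation}
Each $A_\varphi$ is skew-Hermitian and has type $(m,d,2r)$. The integrand is unitary, and on $|\varphi|\le\pi/2-\epsilon$ it is Lipschitz with constant $\bigoh(t\bar a/\epsilon^2)$. The midpoint rule with $2^l$ cells therefore has error $\bigoh\big(\epsilon+2^{-l}(1+t\bar a/\epsilon^2)\big)$, which is $\bigoh(\epsilon)$ for some $l=\bigoh(\Lambda)$. At the midpoints $|\tan\varphi|\le2^l$, so the data of $A_\varphi$ are bounded by $2^{\bigoh(\Lambda)}$.

Part (b) with $K=1$ and $\beta=2$, followed by Lemma~\ref{lem:qsvt}(iii), gives a single circuit that is a $(1,\bigoh(\epsilon))$-block encoding of $e^{tA_\varphi}$ for every midpoint. Prepare a uniform superposition of the midpoints, compute the data of $A_\varphi$, run this circuit, uncompute, and undo the superposition. The result encodes the average with subnormalization one. Dividing $\epsilon$ by a constant completes the proof. \qed

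\section{Proofs of the lower bounds}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:m}]
For $0\le l\le m$ put $\theta_l=2\pi l/(m+1)$, and let $\Phi_l$ be the Toeplitz matrix with coefficients
\begin{equation}
\alpha_k=\frac1{m+1}\Big(1-\frac{|k|}{m+1}\Big)e^{-\ii k\theta_l},\qquad|k|\le m .
\end{equation}
Its symbol is a shifted Fej\'er kernel, so $\Phi_l\succeq0$. Also $\sum_l\Phi_l=\I$. The unit vector $\psi_l=(m+1)^{-1/2}\sum_{j=0}^me^{\ii j\theta_l}\ket j$ satisfies
\begin{equation}
\psi_l^\dagger\Phi_l\psi_l=\frac1{m+1}\sum_{|k|\le m}\Big(1-\frac{|k|}{m+1}\Big)^2=\frac23+\frac1{3(m+1)^2}.
\end{equation}
For signs $z\in\{\pm1\}^{m+1}$, put $H_z=\sum_lz_l\Phi_l$. Then $\norm{H_z}\le1$ and $z_l\,\psi_l^\dagger H_z\psi_l\ge\frac13$, so distinct matrices $H_z$ are at distance at least $\frac23$. Since $\norm{e^{-\ii H_z/3}-\I+\ii H_z/3}\le\frac1{18}$, the $2^{m+1}$ exponentials are at pairwise distance at least $\frac19$.

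Suppose that all of them have encodings with at most $g$ gates, where we may assume $1\le g\le m$. Such a circuit involves at most $n+2g$ qubits. Round each gate to a net of radius $1/(100g\beta)$. This leaves $2^{\bigoh(g\log(2ng\beta))}$ possible circuits. If two encodings round to the same circuit, their targets are within $\frac3{50}<\frac19$ of each other. Hence $g\log(2nm\beta)=\Omega(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Take a Subset Sum instance with positive integer weights $w_1,\dots,w_k$, total weight $\Sigma$ and integer target $1\le w_*\le\Sigma$. Let $Z$ be its number of solutions. Put $\lambda=2k+8$, and let $N$ be the least power of two with $\sqrt N\ge40\cdot2^k\lambda(k+\Sigma)$.

\emph{A Markov chain.} For each $i\le k$ and $z\in\{0,1\}$, take a channel with generator $v_{i,z}(L_n-\I)$, where $v_{i,z}=N/(1+zw_i)$. A particle that leaves the last site of a channel of stage $i$ enters the first site of one of the two channels of stage $i+1$, each with probability $\frac12$. One further channel has zero Toeplitz part. Its first site is a source $o$, which feeds stage 1 in the same way at total rate $\lambda$. Its last site is a sink $f$, which receives the particle after stage $k$ and destroys it at rate $\lambda$. The generator $Q$ of this chain, acting on column vectors, has type $(1,d,2k+2)$ with $d=2k+1$.

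Let $Y$ be the time spent in the $k$ stages. Integrating over the time spent at the source gives
\begin{equation}
P(s):=\bra fe^{sQ}\ket o=\mathbb E\,\phi(s-Y),\qquad\phi(y)=\begin{cases}\lambda ye^{-\lambda y},&y\ge0,\\0,&y<0.\end{cases}
\end{equation}
Conditioned on the choices $z\in\{0,1\}^k$, the time $Y$ has mean $k+z\cdot w$ and variance at most $(k+\Sigma)^2/N$. The function $\phi$ is $\lambda$-Lipschitz, so replacing $Y$ by this conditional mean changes $P(s)$ by at most $2^{-k}/40$.

Set $t=k+w_*+1/\lambda$. The value $\phi(w_*-z\cdot w+1/\lambda)$ equals $1/e$ if $z$ is a solution. Otherwise it is at most $\lambda e^{-\lambda}\le2^{-k}/40$. Hence
\begin{equation}\label{eq:count}
\big|2^kP(t)-Z/e\big|\le\tfrac1{20}.
\end{equation}

\emph{Amplifying one entry.} Let $g=\lceil2^k\sqrt{Nd}\,\rceil$. Let $D$ be diagonal, with entry $1/g$ at $o$, entry $g$ at $f$, and all other entries one. The matrix $A=DQD^{-1}$ has the same type as $Q$. The $(f,o)$ entry of $e^{sA}$ is $g^2P(s)$. Every other entry is nonnegative and at most $g$ times the corresponding entry of the substochastic matrix $e^{sQ}$, whose norm is at most $\sqrt{Nd}$. Thus
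\begin{equation}\label{eq:normA}
\norm{e^{sA}}\le g^2\big(P(s)+2^{-k}\big),
\end{equation}
and $K=2g^2$ is admissible. Note that $\log K=\bigoh(k+\log\Sigma)$ and $\Lambda=\bigoh(k+\log\Sigma)$.

\emph{Deciding the instance.} For $i=0,\dots,k$ we maintain the bound $P(t)\le2^{-i}$, which is trivial for $i=0$. By Eq.~\eqref{eq:normA}, this bound makes $\beta_i=4g^22^{-i}\ge1$ admissible. A Hadamard test on the $(f,o)$ entry of the block encoding estimates $2^iP(t)$ to within $\frac1{20}$, with failure probability $1/(10k+10)$, using $\bigoh(\log(2k))$ runs.

If the estimate exceeds $\frac14$, then $2^kP(t)>\frac15$, and Eq.~\eqref{eq:count} shows that $Z\ge1$. Otherwise $2^iP(t)\le\frac3{10}$, and we pass to $i+1$. If this happens at $i=k$, then $Z=0$, because $\frac1e-\frac1{20}>\frac3{10}$.

The total time is $G\big((2^k\Sigma)^{\bigoh(1)}\big)\poly(k,\log\Sigma)$. The standard reduction \cite{CLRS} maps a 3-SAT formula with $c$ clauses to an instance with $k+\log\Sigma=\bigoh(c)$. Both claims follow.
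\end{proof}

\section{Dense Toeplitz matrices}\label{app:dense}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
We have $\norm{(\I-z_iZ_i)^{-1}}\le N$, so $\log(2+\norm A)=\bigoh(\Lambda)$. The matrices $A_\varphi$ again have the form \eqref{eq:dense}, with $q$ and $r$ doubled. In Appendix~\ref{app:main} it therefore remains only to encode the inverse of $M=(1-\zeta)\I-\zeta hA$. Ordered by channels, the matrix
\begin{equation}
\mathcal M=\begin{pmatrix}(1-\zeta)\I-\zeta hA_0&\zeta hw_1\I&\cdots&\zeta hw_q\I\\ \I&\I-z_1Z_1&&\\ \vdots&&\ddots&\\ \I&&&\I-z_qZ_q\end{pmatrix}
\end{equation}
has type $(m,q+1,r)$, and its Schur complement on the first channel is $M$. So $M^{-1}$ is a channel block of $\mathcal M^{-1}$. The block inversion formula gives $\norm{\mathcal M^{-1}}\le2^{\bigoh(\Lambda)}(1+\norm{M^{-1}})$. Theorem~\ref{thm:inverse} applies with the same $\kappa$ as before, because $\kappa$ needs to bound only the channel block.
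\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fractional}]
We have $g_1=-\gamma$, $g_k\ge0$ for $k\ne1$, and $\sum_kg_k=0$. By Gershgorin's theorem $\Herm(G_\gamma)\preceq0$, so $A$ is dissipative. For $k\ge3$, Euler's beta integral gives
\begin{equation}
g_k=\frac{\Gamma(k-\gamma)}{\Gamma(-\gamma)\Gamma(k+1)}=\frac{|\sin\pi\gamma|}\pi\int_0^\infty e^{-(k-\gamma)y}(1-e^{-y})^\gamma\,dy .
\end{equation}
The integrand is at most $e^{-y}$ on the positive axis. In the right half-plane it is analytic and bounded by $4$, uniformly in $k$.

Cover $[\eta,\ln(1/\eta)]$ by $\bigoh(\log(1/\eta))$ consecutive intervals $[y_0,2y_0]$ and discard the rest of the integral, which is at most $2\eta$. The Bernstein ellipse of parameter $3$ around each interval lies in the right half-plane. Gauss quadrature with $l$ nodes therefore has error $\bigoh(y_0\,9^{-l})$ on that interval \cite{ATAP}. With $l=\bigoh(\log(1/\eta))$ we obtain
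\begin{equation}
g_k=\sum_{i=1}^qw_iz_i^{k-1}+\bigoh(\eta)\quad\text{for all }k\ge3,
\end{equation}
where $q=\bigoh(\log^2(1/\eta))$, $0<z_i<1$ and $|w_i|\le\eta^{-\bigoh(1)}$. Hence $G_\gamma$ equals $\sum_iw_i(\I-z_iL_n)^{-1}$ plus a tridiagonal Toeplitz matrix, up to an error $\bigoh(N\eta)$ in norm.

This gives a matrix $\widetilde A$ of the form \eqref{eq:dense} with $\norm{\widetilde A-A}\le\eta'=\bigoh(N^{1+\gamma}\eta)$. The matrix $\widetilde A-\eta'\I$ is dissipative, and by Duhamel's formula its propagator is within $2t\eta'$ of $e^{tA}$. Choose $\eta$ so that $2t\eta'\le\epsilon/2$, and apply Corollary~\ref{cor:dense}.
\end{proof}

\end{document}
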